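\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ol}{\overline}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A Plancherel theorem for maps and the Ishimori system]
{A Nonlinear Plancherel Theorem for Maps into the Hyperbolic Plane, with
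Applications to Global Well-Posedness and Scattering for the Ishimori System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the integrable Ishimori system for maps from $\R^2$ into the
hyperbolic plane is globally well-posed for all data of finite energy, and that
every solution scatters. The energy is scale invariant, and we assume no
smallness, symmetry or limit at infinity. The flow is linearized by a nonlinear
Fourier transform for maps, built on the Plancherel theorem of Nachman, Regev
and Tataru. It identifies finite energy maps modulo isometries with $\dot H^1$
modulo phases. The proof includes a Lipschitz estimate for the hyperbolic
distance between two rough solutions, which gives uniqueness at the critical
regularity.
\end{abstract}

\maketitle
\tableofcontents

%======================================================================
\section{Introduction}
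%======================================================================

The Ishimori system describes a classical spin field in $2+1$ dimensions. It
was proposed in \cite{Ish} as an integrable extension of the one-dimensional
Heisenberg ferromagnet. The unknown is a map $s$ from $\R\times\R^2$ into the
sphere or the hyperbolic plane. Write $\mu=\pm1$ for the curvature of the
target, $J$ for its complex structure and $\nabla_j$ for the covariant
derivatives along $s$. In its hyperbolic-elliptic form the system reads
\begin{equation}\label{Ish}
\begin{cases}
\partial_t s=J(\nabla_1\partial_1s-\nabla_2\partial_2s)
 +c\,(\partial_2\zeta\,\partial_1s+\partial_1\zeta\,\partial_2s)\\
\Delta\zeta=2\mu\langle J\partial_1s,\partial_2s\rangle .
\end{cases}
\end{equation}
The value $c=0$ of the coupling constant gives the hyperbolic Schr\"odinger map
equation, and $c=1$ gives the integrable model.

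This paper concerns the integrable model with values in the hyperbolic plane,
that is, $c=1$ and $\mu=-1$. The conserved energy
\[
E(s)=\frac12\int_{\R^2}|\partial_1s|^2+|\partial_2s|^2
\]
is unchanged by the scaling $s(t,x)\to s(\lambda^2t,\lambda x)$, so the problem
is energy critical. Global solutions are known when the energy is small
\cite{BIK}, and classical inverse scattering applies to smooth, rapidly
decaying data. Neither covers large data whose energy is merely finite. We show
that all such data give unique global solutions, with bounds depending only on
the energy, and we describe their behaviour for large times.

The underlying idea is due to Nachman, Regev and Tataru \cite{NRT}. They bound
a nonlinear Fourier transform pointwise by the maximal function of the linear
one, and so transfer linear dispersive estimates to large solutions of the
defocusing Davey-Stewartson II (DSII) equation. Nachman, Perry and Tataru
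\cite{NPT} have since extended this to the modified Novikov-Veselov system. Here
we carry it to a geometric flow.

We write $z=x_1+ix_2$ and
\[
\partial=\half(\partial_1-i\partial_2),\quad
\dbar=\half(\partial_1+i\partial_2),\quad
\Box=\partial_1^2-\partial_2^2=2(\partial^2+\dbar^2),\quad U(t)=e^{it\Box}.
\]
The Beurling transform is $\cB=\partial\dbar^{-1}$, and $M$ is the
Hardy-Littlewood maximal operator.

\subsection{A Nonlinear Fourier Transform for Maps}
We realize the hyperbolic plane as the unit disc $\D$ with metric
$4|dw|^2/(1-|w|^2)^2$ and distance $d$. For a map $w:\R^2\to\D$ set
\[
\phi_j=\frac{2\partial_jw}{1-|w|^2},\qquad a_j=\Im(\bar w\phi_j),\qquad j=1,2 .
\]
These are the differential of $w$ and the connection form in an orthonormal
frame. The \emph{energy space} is
\[
\cE=\{w\in H^1_{loc}(\R^2;\C):\ |w|<1\text{ a.e.},\ \phi\in L^2\},
\qquad E(w)=\half\|\phi\|_{L^2}^2 .
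\]
We say that $w^n\to w$ in $\cE$ if $w^n\to w$ in $L^2_{loc}$ and
$\phi^n\to\phi$ in $L^2$. A map in $\cE$ may be unbounded in the hyperbolic
metric, both locally and at infinity.

Since $|a|\le|\phi|$, we can take the Hodge decomposition of $a$ in $L^2$. With
$\PP$ the projection onto divergence free fields, it has the form
\[
A=\PP a=a+\nabla\theta .
\]
The real function $\theta\in H^1_{loc}$ is unique up to a constant. We call it
a \emph{Coulomb phase}, and we call $\psi=e^{-i\theta}\phi$ a \emph{Coulomb
differential} of $w$. We identify $\psi$ with the pair of its components
\[
p=\half(\psi_1-i\psi_2),\qquad q=\half(\psi_1+i\psi_2),
\]
which represent $\partial w$ and $\dbar w$. The set of Coulomb differentials of
all maps in $\cE$ is denoted by $\cC$. It is a nonlinear subset of
$L^2(\R^2;\C^2)$.

The defocusing DSII equation is
\begin{equation}\label{DS}
i\partial_tq+\Box q=2q\,\Re(\cB|q|^2).
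\end{equation}
It was solved for Schwartz data by Beals and Coifman \cite{BC}, for small $L^2$
data by Ghidaglia and Saut \cite{GS}, and for data in $H^{1,1}$ by Perry
\cite{Per}. We use the following results from
\cite[Theorems 1.1, 1.2, 1.4, 1.6 and Lemmas 3.2, 3.4]{NRT}.

\begin{theorem}[Nachman, Regev, Tataru]\label{t:NRT}
a) For $q\in L^2$, the operator $u\mapsto\dbar u+q\bar u$ is invertible from
$\dot H^{\frac12}$ to $\dot H^{-\frac12}$, and its inverse depends smoothly on
$q$. The operator is injective on $L^4$.

b) For data with $\|q(0)\|_{L^2}\le R$, equation \eqref{DS} has a solution
$q\in C(\R;L^2)\cap L^4(\R\times\R^2)$ in the Duhamel sense. Solutions in this
class are unique on any time interval. The $L^2$ norm is conserved, and any two
such solutions satisfy
\[
\|q\|_{L^4_{t,z}}\le C(R),\qquad
\sup_t\|q(t)-q'(t)\|_{L^2}\le C(R)\|q(0)-q'(0)\|_{L^2}.
\]

c) There is a norm preserving bijection $W:L^2\to L^2$, with $W$ and $W^{-1}$
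Lipschitz on bounded sets, such that these solutions satisfy
\[
\lim_{t\to\pm\infty}\|q(t)-U(t)Wq(0)\|_{L^2}=0,\qquad
|q(t)|\le C(R)\,M\big(U(t)Wq(0)\big)\quad\text{a.e.}
\]
\end{theorem}

Up to normalization, $W$ is the scattering transform followed by the inverse of
its linearization. We apply it to the two components of a Coulomb differential.
The nonlinear constraint between them then becomes the linear one satisfied by
a gradient. Let $\dot H^1$ be the space of complex functions with gradient in
$L^2$, modulo constants.

\begin{theorem}\label{t:Plan}
For each $\psi=(p,q)\in\cC$ there is a unique $f=\cN\psi\in\dot H^1$ with
\begin{equation}\label{Ndef}
\partial f=Wp,\qquad \dbar f=Wq .
\end{equation}
The transform $\cN:\cC\to\dot H^1$ is a bijection. For $\psi,\psi'\in\cC$ of
$L^2$ norm at most $R$, with transforms $f,f'$, it has the following
properties.
\begin{enumerate}
\item Plancherel identity: $\|\nabla f\|_{L^2}=\|\psi\|_{L^2}$.
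\item Pointwise bound: $|\psi|\le C(R)M(|\nabla f|)$ a.e.
\item Bi-Lipschitz bound:
\[
C(R)^{-1}\|\psi-\psi'\|_{L^2}\le\|\nabla(f-f')\|_{L^2}
\le C(R)\|\psi-\psi'\|_{L^2}.
\]
\item Rigidity: two maps in $\cE$ differ by an orientation preserving isometry
of $\D$ if and only if their transforms differ by a constant factor of modulus
one.
\end{enumerate}
\end{theorem}

Since \eqref{Ndef} gives $p=W^{-1}\cB Wq$, one half of the differential can be
prescribed freely and determines the other half.

\begin{corollary}\label{c:half}
Every $q\in L^2$ is the second component of a Coulomb differential of a map
$w\in\cE$, unique up to orientation preserving isometries. Moreover
$E(w)=2\|q\|_{L^2}^2$, and $q\mapsto p$ is Lipschitz on bounded subsets of
$L^2$.
\end{corollary}

\subsection{Global Well-Posedness for the Ishimori System}
Put $\cL=\partial_t-i\Box$ and $Q(X,Y)=X_1Y_1-X_2Y_2$. The curl of $a$ is the
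pullback of the area form. Hence the solution of the second equation in
\eqref{Ish} with $\nabla\zeta\in L^2$ is given by
$(\partial_2\zeta,-\partial_1\zeta)=2A$. In the disc, \eqref{Ish} with $c=1$,
$\mu=-1$ therefore becomes
\begin{equation}\label{Ishw}
\cL w=Q(i\bar w\phi+2A,\nabla w).
\end{equation}
The right side belongs to $L^1(\R^2)$ whenever $w\in\cE$.

\begin{definition}
A \emph{solution} on an interval $I$ is a map $w\in C(I;\cE)$ which satisfies
\eqref{Ishw} in the sense of distributions, with $\phi\in L^4(I'\times\R^2)$
for every compact $I'\subset I$.
\end{definition}

For the sphere, Soyeur \cite{Soy} constructed global solutions for small data
in $H^3$, and local results at lower regularity were obtained in
\cite{KN,Wan}. The gauge equivalence with DSII goes back to Lipovskii and
Shirokov \cite{LS}. Beals and Coifman \cite{BC} studied the spectral problems
of both hierarchies in the Schwartz class, and Sung \cite{Sun} used inverse
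scattering for the sphere-valued problem with small data.

The work closest to ours is that of Bejenaru, Ionescu and Kenig \cite{BIK}.
They used the fact that in the Coulomb gauge the transport term cancels the
first order part of the differentiated equation. For both targets they proved
stability of solutions with finite $L^4$ norm, and global regularity for small
energy. Zhang and Zhou \cite{ZZ} recently extended the critical small data
theory to all values of $c$. For the integrable model with hyperbolic target we
remove the smallness assumption, and we work in the whole energy space.

\begin{theorem}[Global well-posedness in the energy space]\label{t:GWP}
For each $w_0\in\cE$ there is a solution $w$ on $\R$ with $w(0)=w_0$. Any
solution with the same data is a restriction of $w$. Solutions $w,w'$ with
energy at most $E$ have the following properties.
\begin{enumerate}
\item Uniform bounds: $E(w(t))=E(w_0)$ and
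$\|\phi\|_{L^4(\R\times\R^2)}\le C(E)$.
\item Gauge equivalence: let $\psi(0)$ be a Coulomb differential of $w_0$, and
evolve each of its components by \eqref{DS}. The resulting $\psi(t)$ is a
Coulomb differential of $w(t)$ for every $t$.
\item Stability: the flow map is continuous from $\cE$ to $C(I;\cE)$ for
compact $I$. For all $t\in\R$,
\begin{align}
\|\psi(t)-\psi'(t)\|_{L^2}&\le C(E)\|\psi(0)-\psi'(0)\|_{L^2},\label{stab1}\\
\big\|\sinh\half d(w(t),w'(t))\big\|_{L^2}
&\le C(E)\big\|\sinh\half d(w_0,w_0')\big\|_{L^2}.\label{stab0}
\end{align}
\item Regularity: $\|\psi(t)\|_{H^k}\le C(E,k)\|\psi(0)\|_{H^k}$ for all $t$
and all integers $k\ge0$. If $w_0\in H^\infty(\R^2;\D)$, then $w$ is smooth,
stays in a compact subset of $\D$, and lies in $L^\infty(\R;H^k)$ for all $k$.
\end{enumerate}
\end{theorem}

For smooth decaying solutions, the bound in (1) follows from
Theorem~\ref{t:NRT} once both $p$ and $q$ are seen to solve \eqref{DS}. Two
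further difficulties appear in the energy space. First, $\psi$ determines $w$
only up to an isometry, and there is no value at infinity with which to fix
that isometry. Second, deriving \eqref{DS} from \eqref{Ishw} involves products
which are not defined at this regularity, so uniqueness for DSII does not
directly give uniqueness for maps. We resolve both in Section~\ref{s:dist}, by
estimating hyperbolic distances without differentiating the equation.

\subsection{Scattering}
The transform $\cN$ conjugates the Ishimori flow to the free flow, and it gives
the asymptotic state in both time directions.

\begin{theorem}[Scattering and asymptotic completeness]\label{t:scat}
Let $w$ and $\psi$ be as in Theorem~\ref{t:GWP}, and let $f=\cN\psi(0)$.

a) We have $\cN\psi(t)=U(t)f$, and
\[
\lim_{t\to\pm\infty}\|\psi(t)-\nabla U(t)f\|_{L^2}=0,\qquad
|\psi(t)|\le C(E)\,M\big(|\nabla U(t)f|\big)\quad\text{a.e.}
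\]

b) Every $f\in\dot H^1$ arises in this way, from data which are unique up to
orientation preserving isometries.

c) Suppose also that $d(w_0,0)\in L^2$. Then the map itself scatters: there is
$h\in H^1$ such that $\|w(t)-U(t)h\|_{H^1}\to0$ as $t\to\pm\infty$.
\end{theorem}

By a), every Strichartz estimate for the free flow holds for $\psi$, with a
constant depending on the energy. For comparison, large data scattering for
Schr\"odinger maps into the hyperbolic plane was proved in \cite{BIKT} under
equivariant symmetry. Our argument needs no symmetry, but it relies on
integrability and says nothing about $c\neq1$. It also does not apply to the
sphere, where DSII is focusing and there are vortex solutions \cite{Ish}.

%======================================================================
\section{Coulomb Frames in the Energy Space}\label{s:frames}
%======================================================================

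This section collects the facts about a single map that we will need. Greek
indices run over $0,1,2$, with $\partial_0=\partial_t$. For a one-form $X$ we
write $X_z=\half(X_1-iX_2)$ and $X_{\bar z}=\half(X_1+iX_2)$.

Given a smooth map $w$ into $\D$ and any smooth real function $\theta$, define
$\phi_\alpha$ and $a_\alpha$ as above, and set
\begin{gather*}
\rho=-\log(1-|w|^2),\qquad \kappa=\rho-i\theta,\qquad
b_\alpha=\bar w\phi_\alpha=\partial_\alpha\rho+ia_\alpha,\\
\psi_\alpha=e^{-i\theta}\phi_\alpha=2e^\kappa\partial_\alpha w,\qquad
A_\alpha=a_\alpha+\partial_\alpha\theta,\qquad D_\alpha=\partial_\alpha+iA_\alpha .
\end{gather*}
Then $\partial_\alpha\kappa=b_\alpha-iA_\alpha$. It follows that the matrix
\[
g=\begin{pmatrix}e^{\bar\kappa/2}&we^{\kappa/2}\\
\bar we^{\bar\kappa/2}&e^{\kappa/2}\end{pmatrix}\in SU(1,1),
\]
whose M\"obius transformation sends $0$ to $w$, satisfies
\begin{equation}\label{frame}
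\partial_\alpha g=\frac12\,g\begin{pmatrix}iA_\alpha&\psi_\alpha\\
\bar\psi_\alpha&-iA_\alpha\end{pmatrix}.
\end{equation}
The compatibility conditions for \eqref{frame} are
\begin{equation}\label{compat}
D_\alpha\psi_\beta=D_\beta\psi_\alpha,\qquad
\partial_\alpha A_\beta-\partial_\beta A_\alpha=\Im(\bar\psi_\alpha\psi_\beta).
\end{equation}
In this frame $D_\alpha$ is the covariant derivative and $J$ is multiplication
by $i$.

For rough maps we will often replace $w$ by $rw$ and let $r\nearrow1$. This
multiplies $\phi$ by the factor
\begin{equation}\label{shrink}
\frac{r(1-|w|^2)}{1-r^2|w|^2}\in(0,1],
\end{equation}
which tends to $1$ a.e. Together with the Poincar\'e inequality, this shows for
$w,w'\in\cE$ that $\rho$ and $d(w,w')$ belong to $H^1_{loc}$, with
\[
|\nabla\rho|\le|\phi|,\qquad |\nabla d(w,w')|\le|\phi|+|\phi'| .
\]
Trudinger's inequality $\|u\|_{L^k}\lesssim\sqrt k\,\|u\|_{H^1}$, $k\ge2$, then
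puts $e^\rho$ in $L^k_{loc}$ for all finite $k$. In particular the spatial part
of \eqref{frame} holds for $w\in\cE$ and $\theta\in H^1_{loc}$. We also recall
that, with $d=d(w,w')$,
\begin{equation}\label{dist}
\sinh\frac d2=e^{(\rho+\rho')/2}|w'-w|,\qquad
\tanh\frac d2=\frac{|w'-w|}{|1-\bar ww'|},\qquad |\rho'-\rho|\le d .
\end{equation}

\begin{lemma}\label{l:basic}
a) Each $w\in\cE$ is the limit in $\cE$ of maps $w^n\in C_c^\infty(\R^2;\D)$
with $\|\sinh\half d(w^n,0)\|_{L^2}\le\|\sinh\half d(w,0)\|_{L^2}$.

b) If $w^n\to w$ in $\cE$, then $A^n\to A$ and $\nabla\theta^n\to\nabla\theta$
in $L^2$. Every Coulomb differential of $w$ is the $L^2$ limit of Coulomb
differentials of $w^n$.

c) For $w\in\cE$, in a Coulomb phase, we have
\begin{equation}\label{struct}
\dv A=0,\qquad \curl A=|p|^2-|q|^2,\qquad
(\partial+iA_z)q=(\dbar+iA_{\bar z})p .
\end{equation}
Moreover $\|A\|_{L^2}\le\|\phi\|_{L^2}$, $\|A\|_{L^4}\lesssim\|\phi\|_{L^4}$
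and $\|\nabla A\|_{L^2}\lesssim\|\phi\|_{L^4}^2$.
\end{lemma}

\begin{proof}
a) By \eqref{shrink} we may assume $|w|\le r<1$. For maps with this bound,
convergence in $\cE$ follows from convergence in $L^2_{loc}$ together with
convergence of the gradients in $L^2$. Multiply $w$ by compactly supported
cutoffs $0\le\eta_n\le1$ with $\eta_n\to1$ and $\|\nabla\eta_n\|_{L^2}\to0$,
and then mollify. None of these steps increases the integral of the convex
function $|w|^2/(1-|w|^2)=\sinh^2\half d(w,0)$.

b) The maps $w^n$ are uniformly bounded and converge locally in measure, so
$a^n\to a$ in $L^2$. This gives the first claim. Choose $\theta^n$ with the
same mean as $\theta$ on the unit ball $B_1$. Then $\theta^n\to\theta$ in
$L^2_{loc}$, and so $e^{-i\theta^n}\phi^n\to e^{-i\theta}\phi$ in $L^2$.

c) For smooth maps \eqref{struct} restates \eqref{compat}. The general case
follows from a) and b). The bounds follow from $|a|\le|\phi|$, the boundedness
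of $\PP$ on $L^2$ and $L^4$, and the first two equations in \eqref{struct}.
\end{proof}

\begin{lemma}\label{l:rigid}
Two maps in $\cE$ have a common Coulomb differential if and only if they differ
by an orientation preserving isometry of $\D$.
\end{lemma}

\begin{proof}
Let $\gamma\in SU(1,1)$. Then $\gamma g$ is the matrix associated with the map
$\gamma\circ w$ and the phase $\theta-2\arg(\gamma_{21}w+\gamma_{22})$. By
\eqref{frame}, $\psi$ and $A$ are unchanged. As $A$ is still divergence free
and in $L^2$, the new phase is a Coulomb phase.

Conversely, if $\psi=\psi'$ then $A=A'$ by \eqref{struct}. The entries of $g$
and $g'$ lie in $W^{1,k}_{loc}$ for all $k<2$, so the product rule applies. By
\eqref{frame}, $g'g^{-1}$ is constant.
\end{proof}

The next lemma shows that convergence of Coulomb differentials gives
convergence of maps, unless the maps escape to the boundary circle.

\begin{lemma}\label{l:comp}
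Let $w^n\in\cE$ have Coulomb differentials $\psi^n\to\psi$ in $L^2$. Then
$(w^n)$ is precompact in $L^2_{loc}$. If $w^n\to w$ in $L^2_{loc}$, then either
$|w|=1$ a.e., or else $w^n\to w$ in $\cE$ and $\psi$ is a Coulomb differential
of $w$.
\end{lemma}

\begin{proof}
Precompactness follows from $|\nabla w^n|\le|\psi^n|$ and Rellich's theorem.
For the second claim it suffices to argue along subsequences.

The gradients of $\rho^n$ and $\theta^n$ are bounded in $L^2$. We may take the
mean of $\theta^n$ on $B_1$ to lie in $[0,2\pi]$. Let $c_n\ge0$ be the mean of
$\rho^n$ on $B_1$. Along a subsequence, $w^n$, $\theta^n$ and $\rho^n-c_n$
converge a.e. to finite limits, and $c_n$ converges in $[0,\infty]$. If
$c_n\to\infty$, then $|w|=1$ a.e.

Otherwise $|w|<1$ a.e. Let $\theta=\lim\theta^n$. Then
$\phi^n=e^{i\theta^n}\psi^n\to e^{i\theta}\psi$ in $L^2$. Passing to the limit
in $2\nabla w^n=(1-|w^n|^2)\phi^n$ gives $w\in\cE$ and $\phi=e^{i\theta}\psi$.
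By Lemma~\ref{l:basic} b), $\theta$ is a Coulomb phase.
\end{proof}

\begin{lemma}\label{l:trud}
Let $w,w'\in\cE$ and $d=d(w,w')$. If $\tanh\frac d2\in L^2$, then
$\sinh\frac d2\in L^2\cap L^4$. Its norm is bounded in terms of
$\|\tanh\frac d2\|_{L^2}$ and the two energies.
\end{lemma}

\begin{proof}
The set $\{d>1\}$ has finite measure, so the Sobolev inequality gives
\[
\|(d-1)_+\|_{L^2}\lesssim\|\nabla(d-1)_+\|_{L^1}
\le|\{d>1\}|^{\frac12}\|\nabla d\|_{L^2}.
\]
Thus $d\in H^1$. Now apply Trudinger's inequality to each term of the power
series of $\sinh$.
\end{proof}

%======================================================================
\section{A d-bar Problem and Smooth Solutions}\label{s:smooth}
%======================================================================

Here we construct solutions of \eqref{Ishw} from Schwartz solutions of DSII.
The construction is the classical gauge equivalence \cite{LS,BC,Sun}. We give
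the details because we need the equations for both $p$ and $q$ in one and the
same gauge.

Fix a solution $q$ of \eqref{DS} with $q(0)\in\mathscr S$. By \cite{BC} (see
also \cite[Section 5]{NRT}), $q\in C^\infty(\R;\mathscr S)$. For a vector
$\Phi=(\Phi_1,\Phi_2)$ write $\Phi^*=(\bar\Phi_2,\bar\Phi_1)$. At each time we
consider the problem
\begin{equation}\label{Dirac}
\dbar\Phi=\half q\,\Phi^*,\qquad \Phi-(0,1)\in L^4 .
\end{equation}

\begin{lemma}\label{l:Jost}
Problem \eqref{Dirac} has a unique solution. It satisfies
\[
\Phi-(0,1)\in C^\infty(\R;L^4\cap C_0),\qquad
\nabla\Phi\in C^\infty(\R;H^\infty),\qquad |\Phi_2|>|\Phi_1| .
\]
\end{lemma}

\begin{proof}
The functions $m_\pm=\Phi_2\pm\Phi_1$ must solve the scalar equations
$\dbar m_\pm=\pm\half q\,\ol{m_\pm}$. Since
$q\in L^{\frac43}\subset\dot H^{-\frac12}$, Theorem~\ref{t:NRT} a) gives unique
solutions with $m_\pm-1\in L^4$, and they are smooth in $t$. The operator
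$\dbar^{-1}$ maps $L^{\frac43}\cap L^4$ into $C_0$. The stated regularity
follows by iterating the identities
\[
m_\pm=1\pm\half\dbar^{-1}(q\,\ol{m_\pm}),\qquad
\partial m_\pm=\pm\half\cB(q\,\ol{m_\pm}).
\]

For real $(c_1,c_2)\ne0$, the function $u=c_1m_++ic_2m_-$ solves
$\dbar u=\half q\bar u$ and tends to $c_1+ic_2$ at infinity. Put
$k=\half q\bar u/u$, with $k=0$ where $u=0$. Then $u\exp(-\dbar^{-1}k)$ is
entire and bounded, hence a nonzero constant. So $u$ has no zeros. Thus $m_+$
and $im_-$ are linearly independent over $\R$ at every point, which means that
$|\Phi_2|^2-|\Phi_1|^2=\Re(m_+\ol{m_-})$ never vanishes. This function tends to
$1$ at infinity, so it is positive.
\end{proof}

\begin{lemma}\label{l:Lax}
We have $\partial_t\Phi=\cM\Phi$, where
\[
\cM\Phi=2i\partial^2\Phi-i(\cB|q|^2)\Phi+i(\dbar q\,\Phi^*-q\,\dbar\Phi^*).
\]
\end{lemma}

\begin{proof}
We use $\dbar\Phi=\half q\Phi^*$, $\partial\Phi^*=\half\bar q\Phi$ and
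$\dbar\cB=\partial$ to compute
\begin{align*}
\dbar\cM\Phi&=\tfrac i2\big(\Box q-q\,\cB|q|^2\big)\Phi^*+Z,\\
\half q(\cM\Phi)^*&=\tfrac i2\,q\,\ol{\cB|q|^2}\,\Phi^*+Z,
\end{align*}
where $Z=\frac i2|q|^2\partial\Phi-\frac i2q\,\partial\bar q\,\Phi
-iq\,\dbar^2\Phi^*$. By \eqref{DS}, the difference of these two expressions is
$\half(\partial_tq)\Phi^*$. Hence $\Psi=\partial_t\Phi-\cM\Phi$ solves
$\dbar\Psi=\half q\Psi^*$. It lies in $L^4$ by Lemma~\ref{l:Jost}, so it
vanishes by Theorem~\ref{t:NRT} a).
\end{proof}

\begin{proposition}\label{p:smooth}
The map $w=\Phi_1/\Phi_2$ is a smooth solution of \eqref{Ishw} on $\R$. At each
time it has a Coulomb phase $\theta(t)\in L^4$. The corresponding Coulomb
differential is $(p,q)$, where $p$ also solves \eqref{DS}. Every
$w_0\in C_c^\infty(\R^2;\D)$ is the initial value of such a solution.
\end{proposition}

\begin{proof}
Define
\[
\chi=-\log(|\Phi_2|^2-|\Phi_1|^2),\qquad\theta=-2\arg\Phi_2,
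\]
with the branch of the argument that vanishes at infinity. By
Lemma~\ref{l:Jost}, $\theta(t)\in L^4$, and $\nabla w$, $\nabla\theta$,
$\nabla\chi$ lie in $C^\infty(\R;H^\infty)$. In particular $w\in C(\R;\cE)$.

The columns of the matrix $g$ associated with $w$ and $\theta$ are
$e^{\chi/2}\Phi^*$ and $e^{\chi/2}\Phi$. So $\Phi$ and $\Phi^*$ are linearly
independent, and \eqref{frame} reads
\begin{equation}\label{dPhi}
\partial_\alpha\Phi=\half\psi_\alpha\Phi^*
-\half(iA_\alpha+\partial_\alpha\chi)\Phi .
\end{equation}
Comparison with \eqref{Dirac} gives $\psi_{\bar z}=q$ and
$A_{\bar z}=i\dbar\chi$. Thus $A=(-\partial_2\chi,\partial_1\chi)$, and
$\theta$ is a Coulomb phase. With $p=\psi_z$, equations \eqref{dPhi} and
\eqref{struct} now give
\begin{gather}
\partial\Phi=\half p\,\Phi^*-\partial\chi\,\Phi,\qquad
\dbar\Phi^*=\half\bar p\,\Phi-\dbar\chi\,\Phi^*,\label{other}\\
4\partial^2\chi=\cB(|p|^2-|q|^2),\qquad
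(\partial+\partial\chi)q=(\dbar-\dbar\chi)p .\label{struct2}
\end{gather}

Insert \eqref{other} into Lemma~\ref{l:Lax} and compare with \eqref{dPhi} for
$\alpha=0$. The coefficient of $\Phi^*$ and the imaginary part of the
coefficient of $\Phi$ yield
\begin{align}
\psi_0&=2i\big((\partial-\partial\chi)p+(\dbar+\dbar\chi)q\big),\label{psi0}\\
A_0&=4\Re\,\partial^2\chi-4\Re\,(\partial\chi)^2+2\Re\,\cB|q|^2 .\label{A0}
\end{align}
In real coordinates \eqref{psi0} is
$\psi_0=i(D_1\psi_1-D_2\psi_2)+2Q(A,\psi)$, which is \eqref{Ishw} written in
the frame.

Next we find the equation for $p$. The operators $\partial+\partial\chi$ and
$\dbar+\dbar\chi$ commute. So \eqref{compat}, \eqref{psi0} and \eqref{struct2}
give
\begin{align*}
(\partial_t+iA_0)p=(\partial+\partial\chi)\psi_0
&=2i(\partial+\partial\chi)(\partial-\partial\chi)p
+2i(\dbar+\dbar\chi)(\dbar-\dbar\chi)p\\
&=i\Box p-4i\,\Re\big(\partial^2\chi+(\partial\chi)^2\big)p .
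\end{align*}
After substituting \eqref{A0} and using \eqref{struct2} again, we obtain
\[
\partial_tp=i\Box p-i\,\Re\big(8\partial^2\chi+2\cB|q|^2\big)p
=i\Box p-2ip\,\Re(\cB|p|^2).
\]
As $p\in C^\infty(\R;H^\infty)$, it is the solution of \eqref{DS} described in
Theorem~\ref{t:NRT}.

Finally let $w_0\in C_c^\infty(\R^2;\D)$. Then $a\in C_c^\infty$, so
$\theta=-\Delta^{-1}\dv a$ and $\chi=\Delta^{-1}\curl a$ are smooth and
$O(1/|z|)$. The resulting $q(0)$ lies in $C_c^\infty$. By \eqref{frame}, the
second column of $e^{-\chi/2}g$ solves \eqref{Dirac}. It therefore equals
$\Phi(0)$, and $w(0)=w_0$.
\end{proof}

%======================================================================
\section{The Distance between Rough Solutions}\label{s:dist}
%======================================================================

In this section $w$ is any solution on a compact interval $I$. Space-time norms
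are taken over $I\times\R^2$. We do not assume that $w$ is a limit of smooth
solutions, and we do not use DSII. The aim is Proposition~\ref{p:diff}.
Comparing two solutions through their distance in the target is a familiar
method for more regular Schr\"odinger maps; see McGahagan \cite{McG}. At
critical regularity we need a complex form of the distance whose equation can
be treated by Strichartz estimates.

We first describe a regularization. Let $\epsilon_1=1$ and $\epsilon_2=-1$. For
a map which is smooth in $z$ and $C^1$ in $t$, define $G$ by
\begin{equation}\label{defect}
\phi_0=i\sum_j\epsilon_j(\partial_j+ia_j)\phi_j+G,
\qquad\text{that is,}\qquad
G=\frac{2\cL w}{1-|w|^2}-iQ(b,\phi).
\end{equation}
The second formula also makes sense for our solution, and by \eqref{Ishw} it
gives $G=2Q(A,\phi)\in L^2_{t,z}$.

Let $w^{r,\delta}$ be the spatial mollification of $rw$ at scale $\delta$. It
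is smooth in $z$ and $C^1$ in $t$. Letting $\delta\to0$ and then $r\nearrow1$,
we have
\begin{equation}\label{reg}
\phi^{r,\delta}\to\phi\ \text{ in }L^4_{t,z}\text{ and in $L^2$ at each time},
\qquad G^{r,\delta}\to G\ \text{ in }L^2_{t,z}.
\end{equation}
In the first limit this holds because $\nabla w\in L^4_{t,z}$,
$\cL w\in L^2_{t,z}$ and the denominators are bounded below. In the second it
holds by dominated convergence, since both $\phi$ and $\cL w/(1-|w|^2)$ are
multiplied by the factor \eqref{shrink}.

Our first estimate keeps the solution from escaping to the boundary circle.

\begin{lemma}\label{l:move}
If $E(w(t))\le E$ on $I$, then for $t_0,t_1\in I$ we have
\[
\int\tanh^2\half d(w(t_1),w(t_0))\,dz\lesssim E\,|t_1-t_0| .
\]
\end{lemma}

\begin{proof}
On the hyperboloid, $\cosh d(s,s')$ is minus the Minkowski product of $s$ and
$s'$. Its first and second covariant derivatives on $\D\times\D$ are therefore
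$O(\cosh d)$. Hence
\[
F=\tanh^2\frac d2=\frac{\cosh d-1}{\cosh d+1}
\]
has bounded first and second covariant derivatives.

Let $0\le\eta\le1$ be a test function on $\R^2$. For a regularized map,
differentiate $\int\eta F(w(t),w(t_0))\,dz$ in $t$, use \eqref{defect}, and
integrate by parts once. The result is bounded by a constant times
\[
\int\eta\big(|\phi(t)|^2+|\phi(t)||\phi(t_0)|+|G(t)|\big)
+|\nabla\eta||\phi(t)|\,dz .
\]
Integrate from $t_0$ to $t_1$ and pass to the limit by \eqref{reg}. In the
limit, $\|G(t)\|_{L^1}\le2\|A\|_{L^2}\|\phi\|_{L^2}\lesssim E$. To conclude,
let $\eta\to1$ with $\|\nabla\eta\|_{L^2}\to0$.
\end{proof}

Neither $\rho$ nor $\theta$ has a time derivative in $L^2$ in general. However,
the combination $\kappa=\rho-i\theta$ solves a Schr\"odinger equation with a
source in $L^2$.

\begin{lemma}\label{l:kappa}
There is a choice of Coulomb phases $\theta\in C(I;H^1_{loc})$ such that
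\[
\|\cL\kappa\|_{L^2_{t,z}}\lesssim\|\phi\|_{L^4_{t,z}}^2 .
\]
\end{lemma}

\begin{proof}
First consider a regularized map. Multiplying \eqref{defect} by $\bar w$ gives
\begin{equation}\label{b0}
\partial_t\rho+ia_0=i\sum_j\epsilon_j\partial_jb_j+N,\qquad
N=\bar wG-\tfrac i2(1-|w|^2)Q(\bar\phi,\phi)-Q(a,b).
\end{equation}
From \eqref{compat} with $\theta=0$, together with \eqref{defect}, we also get
\begin{equation}\label{F0k}
\partial_ta_k-\partial_ka_0=\Im(\bar\phi_0\phi_k)
=\sum_j\epsilon_j\Big(\half\partial_k|\phi_j|^2
-\partial_j\Re(\bar\phi_j\phi_k)\Big)+\Im(\bar G\phi_k).
\end{equation}
Eliminate $a_0$ from \eqref{F0k} by means of \eqref{b0}. By \eqref{reg}, all
remaining terms converge in the sense of distributions.

In the limit $G=2Q(A,\phi)$. For a.e. $t$ we have $A(t)\in H^1$, and
\eqref{struct} puts the last term of \eqref{F0k} in divergence form:
\begin{align*}
\Im(\bar G\phi_1)&=2A_2\curl A=\partial_1(A_2^2-A_1^2)-2\partial_2(A_1A_2),\\
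\Im(\bar G\phi_2)&=2A_1\curl A=2\partial_1(A_1A_2)+\partial_2(A_2^2-A_1^2).
\end{align*}
Thus our solution satisfies
\begin{equation}\label{laws}
\partial_t\rho=-\sum_j\epsilon_j\partial_ja_j+\Re N,\qquad
\partial_ta_k=\partial_k(\Box\rho+\Im N)+\sum_j\partial_jT_{jk},
\end{equation}
where $T$ is quadratic in $(\phi,A)$. By Lemma~\ref{l:basic} c), the
$L^2_{t,z}$ norms of $N$, $T$ and $\nabla A$ are $O(\|\phi\|_{L^4_{t,z}}^2)$.

The second equation in \eqref{laws} holds in $L^2_tH^{-2}_z$, so we may apply
$I-\PP=\nabla\Delta^{-1}\dv$ to it. Put
$S=\sum_{j,k}\Delta^{-1}\partial_j\partial_kT_{jk}$. Since
$(I-\PP)a=-\nabla\theta$, the distribution
\[
\partial_t\theta+\Box\rho+\Im N+S
\]
depends on $t$ only. Start from the Coulomb phase normalized by
$\int\theta\eta\,dz=0$, where $\eta$ is a fixed test function of integral one.
This phase is continuous in $t$ by Lemma~\ref{l:basic} b). Testing against
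$\eta$ shows that the distribution above lies in $L^2(I)$. We make it vanish by
subtracting its primitive from $\theta$. The first equation in \eqref{laws} and
the identity $a=A-\nabla\theta$ now give
\[
\cL\kappa=N+iS-\sum_j\epsilon_j\partial_jA_j ,
\]
and the estimate follows.
\end{proof}

Now let $w'$ be a second solution on $I$. With phases as in
Lemma~\ref{l:kappa}, define
\begin{equation}\label{xi}
\xi=e^Kv,\qquad K=\half(\kappa+\kappa'),\qquad v=w'-w .
\end{equation}
This is an off-diagonal entry of $g^{-1}g'$. By \eqref{dist},
$|\xi|=\sinh\half d(w,w')$.

\begin{proposition}\label{p:diff}
Let $Y=\|\phi\|_{L^4_{t,z}}+\|\phi'\|_{L^4_{t,z}}$. If $\xi(t_0)\in L^2$ for
some $t_0\in I$, then
\[
\|\xi\|_{L^\infty_tL^2_z}+\|\xi\|_{L^4_{t,z}}+\|\cL\xi\|_{L^{4/3}_{t,z}}
\le Ce^{CY^4}\|\xi(t_0)\|_{L^2},
\]
with an absolute constant $C$. In particular, if $w(t_0)=w'(t_0)$ then $w=w'$.
\end{proposition}

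\begin{proof}
\textbf{Step 1: The norms of $\xi$ are finite.} The function $\tanh$ is
subadditive on $[0,\infty)$. By Lemma~\ref{l:move} and the triangle inequality,
$\tanh\half d(w(t),w'(t))$ is bounded in $L^2$ for $t\in I$. Lemma~\ref{l:trud}
then gives $\xi\in L^\infty_t(L^2\cap L^4)$.

\medskip
\textbf{Step 2: The equation for $\xi$.} We claim that
\begin{equation}\label{chain}
\cL\xi=\big(\cL K-iQ(\nabla K,\nabla K)\big)\xi
+e^K\big(\cL v-2iQ(\nabla K,\nabla v)\big).
\end{equation}
This is the product rule when $K$ and $v$ are replaced by their spatial
mollifications. We may pass to the limit for the following reasons. The
functions $\cL K$ and $\cL v$ lie in $L^2_{t,z}$, the gradients of $K$ and $v$
lie in $L^4_{t,z}$, and $v$ is bounded. Also $\rho$ and $\rho'$ are bounded in
$H^1_{loc}$ on $I$, by continuity in $\cE$. By the inequalities of Trudinger
and Jensen, the exponentials of the mollifications of $K$ are then bounded in
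$L^4_{loc}$, and so they converge in $L^2_{loc}$. The same bounds show that
$\xi\in C(I;L^1_{loc})$.

Equation \eqref{Ishw} states that $\cL w=Q(ib+2A,\nabla w)$, and we have
$2i\nabla K=ib+ib'+A+A'$. Therefore
\[
\cL v-2iQ(\nabla K,\nabla v)
=iQ(b',\nabla w)-iQ(b,\nabla w')+Q(A'-A,\nabla w+\nabla w').
\]
The first two terms on the right combine into a multiple of the difference:
\begin{align*}
Q(b',\nabla w)-Q(b,\nabla w')
&=\half Q(\phi,\phi')\big(\bar w'(1-|w|^2)-\bar w(1-|w'|^2)\big)\\
&=\half Q(\phi,\phi')\big(\bar v+\bar w\bar w'v\big).
\end{align*}
For the third term we use \eqref{dist} to get
\[
|e^K\nabla w|=\half e^{(\rho'-\rho)/2}|\phi|\le\half(1+2|\xi|)|\phi|,
\]
and likewise for $w'$. Altogether,
\begin{equation}\label{Lxi}
|\cL\xi|\lesssim\big(|\cL K|+|\nabla K|^2+|\phi||\phi'|\big)|\xi|
+|A'-A|\,(|\phi|+|\phi'|)(1+|\xi|).
\end{equation}

\medskip
\textbf{Step 3: The difference of the connections.} Only the term of
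\eqref{Lxi} without a factor $|\xi|$ needs further work. Let
$\Theta=\arg(1-\bar ww')\in(-\frac\pi2,\frac\pi2)$. From the identities
\[
\frac{w'(1-|w|^2)}{1-\bar ww'}=w+\frac{v}{1-\bar ww'},\qquad
\frac{\bar w(1-|w'|^2)}{1-\bar ww'}=\bar w'-\frac{\bar v}{1-\bar ww'}
\]
we obtain
\[
2\nabla\Theta=a-a'-\Im\frac{v\bar\phi-\bar v\phi'}{1-\bar ww'} .
\]
For rough maps this is justified by applying it to $rw,rw'$ and letting
$r\nearrow1$. The projection $\PP$ annihilates the $L^2$ gradient on the left,
so
\[
A'-A=-\PP\,\Im\frac{v\bar\phi-\bar v\phi'}{1-\bar ww'} .
\]
By \eqref{dist} we have $|v|/|1-\bar ww'|\le|\xi|$, and hence
\begin{equation}\label{dA}
\|A'-A\|_{L^2_{t,z}}\lesssim Y\|\xi\|_{L^4_{t,z}} .
\end{equation}

\medskip
\textbf{Step 4: Conclusion.} We estimate \eqref{Lxi} by H\"older's inequality.
For the term without a factor $|\xi|$ we use \eqref{dA}. For the others we use
Lemma~\ref{l:kappa} and the bound $O(Y)$ for $A$, $A'$ and $\nabla K$ in
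$L^4_{t,z}$. This gives
\[
\|\cL\xi\|_{L^{4/3}_{t,z}}\lesssim Y^2\|\xi\|_{L^4_{t,z}} .
\]
By Step 1 and the continuity of $\xi$ in $L^1_{loc}$, Duhamel's formula holds.
The Strichartz estimates for $U(t)$ (see \cite{GS}) then yield
\[
\|\xi\|_{L^\infty_tL^2_z}+\|\xi\|_{L^4_{t,z}}
\lesssim\|\xi(t_0)\|_{L^2}+Y^2\|\xi\|_{L^4_{t,z}} .
\]
The same bounds hold on every subinterval. Divide $I$ into $O(1+Y^4)$
subintervals on which the corresponding $Y$ is small. On each of them the last
term is finite and can be absorbed. Iterating over the subintervals finishes
the proof.
\end{proof}

%======================================================================
\section{Global Well-Posedness}\label{s:GWP}
%======================================================================

We now combine the smooth solutions of Section~\ref{s:smooth} with the
estimates of Section~\ref{s:dist}. Call a solution on $\R$ \emph{adapted} if it
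has Coulomb differentials $\psi(t)$ whose two components solve \eqref{DS}.
Equation \eqref{DS} is invariant under constant phases, so we may then start
from any Coulomb differential of the initial data. Since
$E(w)=\|p\|_{L^2}^2+\|q\|_{L^2}^2$, Theorem~\ref{t:NRT} b) shows that adapted
solutions conserve energy.

\begin{lemma}\label{l:limit}
Let $w^n$ be adapted solutions with $w^n(0)\to w_0$ in $\cE$. Then a
subsequence converges in $\cE$, locally uniformly in time, to an adapted
solution with data $w_0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:basic} b) we can arrange that $\psi^n(0)$ converges in $L^2$ to
a Coulomb differential $\psi(0)$ of $w_0$. Evolve its components by \eqref{DS}.
Theorem~\ref{t:NRT} b) gives $\psi^n\to\psi$ in $L^\infty(\R;L^2)$, and
$\psi\in L^4(\R\times\R^2)$.

The maps $w^n(t)$ are bounded in $H^1_{loc}$. By \eqref{dist} and
Lemma~\ref{l:move},
\[
\|w^n(t)-w^n(t')\|_{L^2}\lesssim|t-t'|^{\frac12}
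\]
uniformly in $n$. The Arzel\`a-Ascoli theorem gives a subsequence which
converges in $L^2_{loc}$, locally uniformly in time, to some
$w\in C(\R;L^2_{loc})$.

Suppose that $|w(t)|=1$ a.e. for some $t$. Along a further subsequence we would
have $d(w^n(t),w^n(0))\to\infty$ a.e. By Fatou's lemma this contradicts
Lemma~\ref{l:move}. So Lemma~\ref{l:comp} shows that $w(t)\in\cE$, with Coulomb
differential $\psi(t)$.

The same lemma shows that $w(t_n)\to w(t)$ and $w^n(t_n)\to w(t)$ in $\cE$
whenever $t_n\to t$. Thus $w\in C(\R;\cE)$, and the convergence is locally
uniform. The right side of \eqref{Ishw} is continuous from $\cE$ to $L^1$, so
$w$ solves the equation. Finally $|\phi|=|\psi|\in L^4_{t,z}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:GWP}]
Approximate $w_0$ by maps in $C_c^\infty(\R^2;\D)$, using Lemma~\ref{l:basic}
a). These are the data of adapted solutions, by Proposition~\ref{p:smooth}.
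Lemma~\ref{l:limit} then gives an adapted solution with data $w_0$. Uniqueness
follows from Proposition~\ref{p:diff}.

Thus every global solution is adapted, which is (2). Theorem~\ref{t:NRT} b)
gives (1) and \eqref{stab1}. Proposition~\ref{p:diff} and (1) give
\eqref{stab0}. Continuity of the flow map follows from Lemma~\ref{l:limit} and
uniqueness.

For (4), the Leibniz rule and the Gagliardo-Nirenberg inequality give, on any
time interval,
\[
\big\|\nabla^k\big(q\,\Re\,\cB|q|^2\big)\big\|_{L^{4/3}_{t,z}}
\lesssim\|q\|_{L^4_{t,z}}^2\|\nabla^kq\|_{L^4_{t,z}} .
\]
Divide $\R$ into $C(E,k)$ intervals on which the $L^4$ norm of $q$ is small,
and apply the Strichartz estimates on each. This proves the $H^k$ bound for
Schwartz solutions of \eqref{DS}, and by approximation for all $H^k$ data. We
apply it to both $p$ and $q$.

Now let $w_0\in H^\infty(\R^2;\D)$. Then $\phi(0)$ and $\nabla\theta(0)$ lie in
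$H^\infty$, and so does $\psi(0)$. Hence $\psi$ lies in $L^\infty(\R;H^k)$ for
all $k$, and by \eqref{struct} so does $A$. By \eqref{stab0} with $w'=0$, the
function $d(w(t),0)$ is bounded in $L^2$. Its gradient is bounded in
$L^\infty$, so it is uniformly bounded. Induction on the identities
\[
2\nabla w=(1-|w|^2)e^{i\theta}\psi,\qquad
\nabla\theta=A-\Im(\bar we^{i\theta}\psi)
\]
now bounds $w$ in every $H^k$. Smoothness in time follows from \eqref{Ishw}.
\end{proof}

%======================================================================
\section{The Plancherel Theorem and Scattering}\label{s:scat}
%======================================================================

Although Theorem~\ref{t:Plan} is a statement about a fixed time, we prove it by
using the flow. Dispersion removes the nonlinear terms from the last equation
in \eqref{struct}.

\begin{lemma}\label{l:lin}
Every $(p,q)\in\cC$ satisfies $\partial Wq=\dbar Wp$. Equivalently,
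$Wp=\cB Wq$.
\end{lemma}

\begin{proof}
Let $\psi(t)$ be given by Theorem~\ref{t:GWP} (2), with $\psi(0)=(p,q)$. Since
$\psi\in L^4(\R\times\R^2)$, there are times $t_n\to\infty$ with
$\|\psi(t_n)\|_{L^4}\to0$. By Lemma~\ref{l:basic} c),
\[
\|\partial q(t_n)-\dbar p(t_n)\|_{L^2}\lesssim\|\psi(t_n)\|_{L^4}^2\to0 .
\]
Apply $U(-t_n)$, which is unitary and commutes with derivatives. By
Theorem~\ref{t:NRT} c), the resulting functions converge in $H^{-1}$ to
$\partial Wq-\dbar Wp$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:Plan} and Corollary~\ref{c:half}]
By Lemma~\ref{l:lin}, \eqref{Ndef} has a unique solution $f\in\dot H^1$. We
have
\[
|\psi|^2=2(|p|^2+|q|^2),\qquad|\nabla f|^2=2(|\partial f|^2+|\dbar f|^2).
\]
So (1), (2) and (3) follow from Theorem~\ref{t:NRT} c), and (3) shows that
$\cN$ is injective. Being a wave operator for \eqref{DS}, $W$ commutes with
constant phases. Hence (4) follows from Lemma~\ref{l:rigid}.

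It remains to prove surjectivity. Given $f\in\dot H^1$, put
$p=W^{-1}\partial f$ and $q=W^{-1}\dbar f$. Choose Schwartz functions
$q^n\to q$ in $L^2$. Proposition~\ref{p:smooth} provides smooth maps
$w^n\in\cE$ with Coulomb differentials $\psi^n=(p^n,q^n)$. By
Lemma~\ref{l:lin},
\[
p^n=W^{-1}\cB Wq^n\to W^{-1}\cB\dbar f=p\qquad\text{in }L^2 .
\]
Integration along segments gives
\[
\int_{B_1}\int_{B_1}d(w^n(z),w^n(z'))\,dz\,dz'\lesssim\|\psi^n\|_{L^2}.
\]
So there are points $z_n\in B_1$ for which $\int_{B_1}d(w^n(z),w^n(z_n))\,dz$
is bounded. By Lemma~\ref{l:rigid} we may compose with isometries and assume
$w^n(z_n)=0$. Fatou's lemma then excludes the first alternative in
Lemma~\ref{l:comp}. Hence $(p,q)\in\cC$, and its transform is $f$.

The corollary follows from the theorem, because $\dbar:\dot H^1\to L^2$ is
bijective and $\cB$ is unitary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:scat}]
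a) Apply Theorem~\ref{t:NRT} c) to $p$ and $q$. This gives the limit and the
pointwise bound. Applied to time translates, it also gives
$Wq(t)=U(t)Wq(0)$ and $Wp(t)=U(t)Wp(0)$. Thus $\cN\psi(t)=U(t)f$.

b) This follows from Theorem~\ref{t:Plan} and Lemma~\ref{l:rigid}.

c) By Lemma~\ref{l:trud} and \eqref{stab0} with $w'=0$, the function
$\sinh\half d(w(t),0)$ is bounded in $L^2$. Hence $w$ is bounded in
$L^2\cap L^\infty$, and $\rho$ is bounded in $L^1$. It follows that $a$ is
bounded in $L^{\frac43}$. So $\theta=-\Delta^{-1}\dv a$ is the unique Coulomb
phase in $L^4$, and
\begin{equation}\label{thetaL4}
\|\theta(t)\|_{L^4}\lesssim\|w(t)\|_{L^4}\|\phi(t)\|_{L^2}\le C .
\end{equation}
We use this phase from now on. It is continuous in time with values in
$H^1_{loc}$, by \eqref{thetaL4} and Lemma~\ref{l:basic} b). We need to check
that it agrees with the two earlier normalizations.

First, the components of $\psi=e^{-i\theta}\phi$ solve \eqref{DS}. Indeed, take
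the approximations of Lemma~\ref{l:basic} a). The smooth solutions $w^n$ of
Proposition~\ref{p:smooth} have phases $\theta^n(t)\in L^4$, and these obey
\eqref{thetaL4} uniformly in $n$. Since $\nabla\theta^n(t)\to\nabla\theta(t)$
in $L^2$, we get $\theta^n(t)\to\theta(t)$ in $L^2_{loc}$. So
$\psi^n(t)\to e^{-i\theta(t)}\phi(t)$ in $L^2$ for every $t$, and the claim
follows from Theorem~\ref{t:NRT} b).

Second, on each compact interval $\theta$ differs from the phase of
Lemma~\ref{l:kappa} by a continuous function $\gamma(t)$. Then
$\cL(\rho-i\theta)$ equals a multiple of $\gamma'$ plus a function in
$L^2_{t,z}$. Test this in space against $R^{-2}\eta(z/R)$, where $\int\eta=1$,
and let $R\to\infty$. The bounds for $\rho$ and $\theta$ show that $\gamma'=0$.

We may therefore apply Proposition~\ref{p:diff} to $w$ and the constant
solution $0$. It shows that $\xi=e^{\kappa/2}w$ satisfies
$\cL\xi\in L^{\frac43}(\R\times\R^2)$. By the Strichartz estimates there are
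$h_\pm\in L^2$ with $\xi(t)-U(t)h_\pm\to0$ in $L^2$ as $t\to\pm\infty$.

To return to $w$, we write
\[
w-\xi=(e^{-\kappa/2}-1)\xi,\qquad 2\nabla w-\psi=(e^{-\kappa}-1)\psi .
\]
Both multipliers are bounded by $2$ and by $|w|^2+|\theta|$, so they are
bounded in $L^4\cap L^\infty$ uniformly in time. For large $|t|$, each of
$\xi(t)$ and $\psi(t)$ is the sum of a free wave with Schwartz data and an
arbitrarily small error in $L^2$. Such free waves tend to zero in $L^4$. Hence
both products tend to zero in $L^2$, and
\[
w(t)-U(t)h_\pm\to0,\qquad 2\nabla w(t)-U(t)\nabla f\to0\qquad\text{in }L^2
\]
as $t\to\pm\infty$. Comparing the two limits gives $2\nabla h_\pm=\nabla f$.
Thus $h_+=h_-\in H^1$, and c) holds with $h=h_\pm$.
\end{proof}

\end{document}
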